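# A short proof of the $L^1$ asymptotics of Stokes and Navier–Stokes flows in the half space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Wang and Xie recently identified the non-integrable part of no-slip Stokes and Navier–Stokes flows in the half space, and gave conditions on the data that force the flow out of $L^1$. We give a short proof of their theorems, with weaker hypotheses in the nonlinear case. The boundary part of the Green tensor is an average of translates of one kernel, and any two translates differ by an integrable function. Modulo $L^1$, only the total mass of the average matters. We quote only Solonnikov's solution formula and the classical theory of strong solutions.

## 1. Introduction

Let $\Omega=\{x=(x',x_n)\in\mathbb R^n:x_n>0\}$ with $n\ge2$. We consider
$$\partial_tu-\Delta u+u\cdot\nabla u+\nabla p=0,\qquad \nabla\cdot u=0,\qquad u|_{\partial\Omega}=0,\qquad u(0)=a,$$
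and the Stokes flow $v(t)=e^{-t\mathbb A}a$. The datum is always *solenoidal*, meaning that $\int a\cdot\nabla\psi=0$ for all $\psi\in C_c^\infty(\overline\Omega)$. Unmarked spatial integrals and the norms $\|\cdot\|_q$ are over $\Omega$.

Write $y^*=(y',-y_n)$, $\langle x\rangle=1+|x|$ and $\Lambda_\sigma=\{x_n>\sigma|x'|\}$. Let $E$ be the fundamental solution of $-\Delta$. Let $G_t(x)=\Gamma_t(x')g_t(x_n)$ be the heat kernel, factored into the heat kernels of $\mathbb R^{n-1}$ and $\mathbb R$. For $i\le n$ and $j<n$ put
$$L_{ij}(x,t)=4\int_0^\infty\partial_i\partial_j\big[\Gamma_{t+\tau}(x')g_\tau(x_n)\big]\,d\tau,$$
$$M^*(x,y,t)=-4\int_0^{x_n}\!\!\int_{\mathbb R^{n-1}}\nabla E(x-z)\,G_t(z-y^*)\,dz,\qquad M_{ij}=\partial_{x_j}M_i^* .$$
Thus $L$ and $M$ are $n\times(n-1)$ matrices. Finally, set $H(x,y,t)=G_t(x-y)-G_t(x-y^*)$.

### The results we quote

**(S) Solonnikov's formula** ([13]; see also [8, §1]). The Stokes flow is
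$$v(x,t)=\int H(x,y,t)\,a(y)\,dy+\int M(x,y,t)\,a'(y)\,dy .$$

**(K) Strong solutions** ([9, 10, 14, 15]; see also [4]). For solenoidal $a\in L^2\cap L^n$ there is a unique maximal strong solution $u\in C([0,T^*);L^n_\sigma)$. It is continuous for $t>0$, it satisfies $\|u(t)\|_2\le\|a\|_2$, and
$$u(t)=v(t)-\int_0^te^{-(t-s)\mathbb A}\,\mathbb P\nabla\cdot(u\otimes u)(s)\,ds,$$
where $\mathbb P$ is the Helmholtz projection. For $n<q<\infty$, the function $t^{(1-n/q)/2}\|u(t)\|_q$ is continuous on $(0,T^*)$ and tends to $0$ as $t\to0$. If $\|a\|_n\le\varepsilon_0(n)$, then $T^*=\infty$ and $t^{1/4}\|u(t)\|_{2n}\le C_n\|a\|_n$. If $n=2$, then $T^*=\infty$ for all data, and $\|u(t)\|_2\to0$ as $t\to\infty$ [1].

### The theorems

Our standing hypothesis is
$$a\text{ is solenoidal},\qquad a,\ x_na,\ |x'|^2a_n\in L^1. \tag{H}$$
Define the following vectors in $\mathbb R^{n-1}$:
$$\mu=\int y'a_n\,dy,\qquad c(t)=\int g_t(y_n)\,y'a_n\,dy,\qquad B(t)=\int_0^t\!\!\int g_{t-s}(y_n)\,(u_nu')(y,s)\,dy\,ds .$$
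Put $\mathscr A=B-c$ and $\mathscr R=u-L\mathscr A$.

**Theorem A.** *Assume (H).*

1. *For $t>0$ we have $\|v(t)+L(\cdot,t)c(t)\|_1\le C(t^{-1/2}+t^{-1})$. Moreover,*
$$\lim_{t\to\infty}t^{1/2}\Big\|v(t)+L(\cdot,t)c(t)+2\partial_nG_t\int y_na\,dy+\partial_{x_n}M(\cdot,0,t)\,\mu\Big\|_1=0 .$$
2. *There is $\sigma_0=\sigma_0(n)$ such that, for $x\in\Lambda_{\sigma_0}$ with $|x|\ge\sqrt t$,*
$$|L_{ij}(x,t)|\asymp\frac{|x_ix_j|}{|x|^{n+2}}\quad(i\ne j),\qquad |L_{jj}(x,t)|\asymp\frac1{|x|^{n}}, \tag{1}$$
*with constants depending only on $n$. Furthermore, $v(t)\in L^1$ if and only if $c(t)=0$.*

In the next theorem $T$ is any finite time less than $T^*$. If $n=2$ or $\|a\|_n\le\varepsilon_0(n)$, we also allow $T=\infty$. Set
$$K_0=\|a\|_2^2+\|a\|_1^2\quad(n\ge3),\qquad K_0=\|a\|_2^2+\|x_na\|_1^2\quad(n=2).$$

**Theorem B.** *Assume (H) and $a\in L^n$. Whenever $\mathscr R(t)\in L^1$, we have $u(t)\in L^1$ if and only if $\mathscr A(t)=0$. Assume in addition that*
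$$|x|^{1/4}a\in L^{p_0},\qquad p_0=\tfrac{4n}{2n+3}. \tag{W}$$
*Then*
$$\|\mathscr R(t)\|_1\le C(t^{-1/2}+t^{-1})\qquad(0<t<T), \tag{2}$$
*and the following hold.*

1. *There is $\epsilon=\epsilon(n)>0$ such that, if $T=\infty$ and $K_0<\epsilon|\mu|$, then $u(t)\notin L^1$ for all large $t$.*
2. *Suppose $|a|\le C\langle x\rangle^{-\theta}$ with $\theta>n$, and let $0<t<T$. Then $|x|^n\mathscr R(x,t)\to0$ as $|x|\to\infty$ in each cone $\Lambda_\sigma$, $\sigma>0$. If $\mathscr A(t)\ne0$, then $|u(x,t)|\ge C_n^{-1}|\mathscr A(t)|\,|x|^{-n}$ for all large $x\in\Lambda_{\sigma_0}$.*
3. *Suppose that*
$$|a|\le C\min(x_n,1)^{b}\langle x\rangle^{-\theta},\qquad 0\le b\le1,\quad\theta>n. \tag{3}$$
*Suppose also that, for some $j<n$, $b_2\in[0,2b+2)$, $c_0,r_0>0$ and a fixed sign,*
$$\pm\int_{\mathbb R^{n-1}}x_ja_n\,dx'\ge c_0x_n^{b_2}\qquad(0<x_n<r_0).$$
*Then $u(t)\notin L^1$ for all small $t>0$.*

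### Previous results

Desch, Hieber and Prüss [3] showed that the Stokes flow does not preserve $L^1$. Han [5] extracted the profile $L$ from the Duhamel term, with remainder $O(t^{-\alpha/2})$ for $\alpha<1$. He later described the non-integrable part through the net force on the boundary [6]. The best results are those of Li, Wang and Xie [11], and we know of no other proof of them.

Theorem A is [11, Theorem 1.1]. Theorem B contains [11, Theorem 1.2], for the following reasons.

- Case (1) there assumes $\langle x\rangle a\in L^1\cap L^2$ and $\langle x\rangle\nabla a\in L^2$. The first condition gives (W), because $1<p_0<2$. The quantity $K(a)$ used there is at least $K_0$, so $K(a)<\epsilon|\mu_j|$ implies $K_0<\epsilon|\mu|$.
- In Cases (2) and (3) there, $|a|\le C\langle x\rangle^{-\theta}$ with $\theta>n$. This gives (W), because $(n-\frac14)p_0\ge n$.

We also recover [11, Theorem 1.3] at the end of the paper.

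### What is new

The main contribution is the proof. The argument in [11] uses Solonnikov's derivative estimates for $M$, a commutation identity of Han, and a nine-term formula for $e^{-t\mathbb A}\mathbb P\nabla\cdot$ with its own kernel estimates. It bounds the resulting terms separately, first in $L^1$ and then pointwise. It also quotes algebraic $L^2$ decay with constants traced through earlier proofs, weighted energy estimates, the pointwise decay theorem of Chang and Jin [2], and the boundary vanishing theorem of Kang, Lai, Lai and Tsai [8].

None of these results is quoted here. One translation estimate of Hörmander's type [7], Lemma 2, extracts the profile in the linear and nonlinear problems, both in $L^1$ and pointwise. The method needs only rough bounds on $u$, and these follow from one Gronwall lemma. As by-products, the hypothesis on $\nabla a$ disappears, and (2) and the lower bound hold up to $T^*$.

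The coefficient $\mathscr A$ and the idea of comparing $B$ with $c$ come from [11]. Lemmas 1 and 4 are known in substance [12, 13], and we include short proofs.

We write $\lesssim$ for an inequality up to a constant. The constants $C_n$, and the constants in estimates of the Stokes kernels, depend only on $n$. Other constants may depend on $a$ and $T$.

## 2. The boundary kernel is an average of translates

A hat denotes the Fourier transform in $x'$.

**Lemma 1.** *Let $m\in C^\infty(\mathbb R^{n-1}\setminus\{0\})$ be positively homogeneous of degree $d\ge0$. Let $r\ge0$, $t>0$ and $\hat\Phi(\xi)=m(\xi)e^{-r|\xi|-t|\xi|^2}$. Then*
$$|\Phi(x')|\le C_m(|x'|+r+\sqrt t)^{1-n-d}.$$

*Proof.* By scaling, assume $r+\sqrt t=1$. Then $|\nabla^k\hat\Phi|\le C_{m,k}|\xi|^{d-k}e^{-|\xi|/4}$, so $\Phi$ is bounded. For $|x'|\ge1$, split the Fourier integral smoothly at $|\xi|\sim1/|x'|$. The low frequencies contribute $O(|x'|^{1-n-d})$. After $k>n-1+d$ integrations by parts, the high frequencies contribute at most
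$$C|x'|^{-k}\int_{|\xi|\ge1/|x'|}|\xi|^{d-k}\,d\xi=C|x'|^{1-n-d}.\qquad\square$$

From $\nabla E=\int_0^\infty\nabla G_\tau\,d\tau$ we have
$$\widehat{\nabla E}(\xi,r)=\tfrac12\big(i\xi/|\xi|,\,-\operatorname{sgn}r\big)e^{-|r||\xi|}. \tag{4}$$
The same identity gives $L_{ij}=\partial_jV_i$, where $V(\cdot,t)$ is the convolution in $x'$ of $4\nabla E$ with $\Gamma_t$. Lemma 1 applies to $V$ and to all its derivatives on $\Omega$. In particular, with $\ell=|x|+\sqrt t$,
$$|L|\lesssim\ell^{-n},\qquad|\nabla L|\lesssim\ell^{-n-1},\qquad|\partial_tL|\lesssim\ell^{-n-2}\qquad(x_n>0). \tag{5}$$

Integrating out $z'$ in the definition of $M^*$ gives
$$M^*(x,y,t)=-\int_0^{x_n}V(x'-y',x_n-z,t)\,g_t(z+y_n)\,dz. \tag{6}$$
**From now on, extend $L$ by zero to $x_n\le0$.** Put $N=\partial_{y_n}M$ and $h_t(r)=-\partial_rg_t(r)$. Writing $\zeta=(y',z)$, we obtain
$$M=-\int_0^\infty L(x-\zeta,t)\,g_t(z+y_n)\,dz,\qquad N=\int_0^\infty L(x-\zeta,t)\,h_t(z+y_n)\,dz. \tag{7}$$
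So $N$ is an average of translates of $L$ against a positive weight of total mass $g_t(y_n)$.

Let $\rho_*=|x-y^*|+\sqrt t$. Since $|\zeta-y^*|=z+y_n$,
$$\rho_*\le\big(|x-\zeta|+\sqrt t\big)\big(1+(z+y_n)/\sqrt t\big). \tag{8}$$
The Gaussians in (7) absorb any power of the last factor. Hence (5) yields
$$|M|+\sqrt t\,|N|+\rho_*|\nabla_{y'}M|\lesssim e^{-y_n^2/8t}\rho_*^{-n}. \tag{9}$$

For $y\in\overline\Omega$ and $0<\tau\le t$, define
$$\begin{aligned}D(x,y;\tau,t)&=N(x,y,\tau)-g_\tau(y_n)L(x,t)\\&=\int_0^\infty\big[L(x-\zeta,\tau)-L(x,t)\big]\,h_\tau(z+y_n)\,dz.\end{aligned} \tag{10}$$

**Lemma 2 (key lemma).**

(a) $\displaystyle\|D(\cdot,y;\tau,t)\|_1\lesssim\tau^{-1/2}\log\Big(2+\frac{|y'|+\sqrt t}{\sqrt\tau}\Big)$.

(b) *We have $x_n^n|D|\lesssim\tau^{-1/2}$. For fixed $y,\tau,t$, we have $x_n^nD\to0$ as $x_n\to\infty$, uniformly in $x'$.*

(c) *As $y\to0$, $D(\cdot,y;1,1)\to D(\cdot,0;1,1)$ in $L^1$. Also $D(x,0;t,t)=\partial_{x_n}M(x,0,t)$.*

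*Proof.* Put $R=|\zeta|+\sqrt t$. We estimate the bracket in (10) on three regions.

- If $|x|\ge2R$ and $x_n>z$, then (5) and the mean value theorem give
$$|L(x-\zeta,\tau)-L(x,t)|\lesssim R\,|x|^{-n-1}. \tag{11}$$
The integral over this region is $O(1)$.
- If $|x|\ge2R$ and $0<x_n\le z$, only $L(x,t)$ is present, and it is $O((|x'|+R)^{-n})$. The integral is $O(z/R)=O(1)$.
- On $|x|<2R$, each term has integral at most $C\int_{|x|<3R}(|x|+\sqrt\tau)^{-n}dx$.

Therefore
$$\|L(\cdot-\zeta,\tau)-L(\cdot,t)\|_1\lesssim\log\Big(2+\frac R{\sqrt\tau}\Big)\le\log\Big(2+\frac{|y'|+\sqrt t}{\sqrt\tau}\Big)+\frac z{\sqrt\tau}. \tag{12}$$
Integrating against $h_\tau(z+y_n)\,dz$ proves (a).

The bound in (b) follows from (5) and (9), since $\rho_*\ge x_n$. By (11), $x_n^n$ times the bracket tends to zero for each $z$. By (5) and (8), it is at most $C(1+(z+y_n)/\sqrt\tau)^n$. Dominated convergence proves (b).

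For (c), differentiate (10) in $y$. A tangential derivative falls on $L$ and gives an integrable function, by (5). A normal derivative falls on $h_1$, and (12) still applies. Thus $\|\nabla_yD(\cdot,y;1,1)\|_1$ is bounded for $|y|\le1$, which gives the continuity. Finally,
$$M(x,0,t)=-\int_0^{x_n}L(x',r,t)\,g_t(x_n-r)\,dr,$$
and its $x_n$-derivative is $N(x,0,t)-g_t(0)L(x,t)$. $\square$

**Lemma 3.** *There is $\sigma_0(n)$ such that, for $x\in\Lambda_{\sigma_0}$ with $|x|\ge\sqrt t$, the bounds (1) hold and*
$$|L(x,t)e|\gtrsim|e|\,|x|^{-n}\qquad\text{for all }e\in\mathbb R^{n-1}.$$
*In particular, $L(\cdot,t)e\in L^1$ only if $e=0$.*

*Proof.* Since $L(\lambda x,\lambda^2t)=\lambda^{-n}L(x,t)$, we may assume $|x|=1$ and $t\le1$. Let $W=\Gamma_{t+\tau}(x')g_\tau(x_n)$. Put $\tau_i=t+\tau$ for $i<n$, and $\tau_n=\tau$. Differentiating the Gaussians gives
$$L_{ij}=x_ix_jP_i-\delta_{ij}P_0,\qquad P_i=\int_0^\infty\frac{W\,d\tau}{(t+\tau)\tau_i},\qquad P_0=\int_0^\infty\frac{2W\,d\tau}{t+\tau}.$$
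On the compact set $\{|x|=1,\ x_n\ge|x'|,\ 0\le t\le1\}$ we have $0<W\le\tau^{-n/2}e^{-1/(8\tau)}$. So $P_0,\dots,P_n$ are continuous and positive there, and hence comparable to $1$. In $\Lambda_\sigma$ we have $|x_j|\le1/\sigma$ for $j<n$. All the claims follow when $\sigma$ is large. $\square$

## 3. Proof of Theorem A

Since $a\in L^1$, a cutoff shows that
$$\int a\cdot\nabla\psi=0\quad\text{for all }\psi\in C^\infty(\overline\Omega)\text{ with }\psi,\nabla\psi\text{ bounded}. \tag{13}$$
Fix $x,t$ and let $\phi(y)=M^*(x,y,t)$. By (6) and Lemma 1, $\phi$ and its derivatives are bounded, and $\nabla_{y'}\phi=-M$. Applying (13) to the components of $\phi(y)-\phi(0,y_n)$ gives
$$\begin{aligned}\int Ma'\,dy&=\int\big[\partial_n\phi(y)-\partial_n\phi(0,y_n)\big]a_n\,dy\\&=-\int\!\!\int_0^1N(x,y_\eta,t)\,y'a_n(y)\,d\eta\,dy,\qquad y_\eta=(\eta y',y_n).\end{aligned}$$
By (S) and (10), we obtain the exact formula
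$$v+Lc=\int Ha\,dy-\int\!\!\int_0^1D(x,y_\eta;t,t)\,y'a_n(y)\,d\eta\,dy, \tag{14}$$
in which
$$H(x,y,t)=-y_n\int_{-1}^1\partial_nG_t(x'-y',x_n-\eta y_n)\,d\eta. \tag{15}$$
Thus $\|H(\cdot,y,t)\|_1\lesssim y_nt^{-1/2}$. Lemma 2(a) gives $\|D(\cdot,y_\eta;t,t)\|_1\lesssim t^{-1/2}+|y'|t^{-1}$. With (H), this proves the first estimate.

For the limit, scaling gives
$$t^{1/2}\|D(\cdot,y_\eta;t,t)-D(\cdot,0;t,t)\|_1=\|D(\cdot,y_\eta/\sqrt t;1,1)-D(\cdot,0;1,1)\|_1 .$$
By Lemma 2, this tends to $0$ as $t\to\infty$ and is $O(1+|y'|)$ for $t\ge1$. Likewise, by (15) and continuity of translations in $L^1$, the quantity $t^{1/2}\|H(\cdot,y,t)+2y_n\partial_nG_t\|_1$ tends to $0$ and is $O(y_n)$. Dominated convergence in (14), with the identity in Lemma 2(c), proves the limit.

Part 2 follows from part 1 and Lemma 3. $\square$

We record two more consequences of (13), needed only when $n=2$. First, testing with $\phi(y',0)$ gives $\int M(x,(y',0),t)\,a'(y)\,dy=0$. Hence
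$$\int Ma'\,dy=\int\!\!\int_0^1N(x,(y',\eta y_n),t)\,y_na'(y)\,d\eta\,dy .$$
By (9) and (15), this yields the known bound
$$\|v(t)\|_2\le C_nt^{-1/2-n/4}\|x_na\|_1. \tag{16}$$
Second, test with $R^2\tanh(y_j/R)\tanh(y_n/R)$ and let $R\to\infty$. This gives $\mu_j=-\int y_na_j\,dy$, so
$$|\mu|\le\|x_na\|_1. \tag{17}$$

## 4. The Duhamel term

The same kernel $N$ governs the nonlinear term. Write $\rho=|x-y|+\sqrt t$, so that $\rho\le\rho_*$ for $x,y\in\Omega$. For a matrix field $F$, let $(\nabla\cdot F)_j=\sum_k\partial_kF_{kj}$ and $F_n'=(F_{nj})_{j<n}$.

**Lemma 4.** *There is a kernel $S$ with $|S(x,y,t)|\lesssim\rho^{-n-1}$ such that, for $F\in L^2$,*
$$e^{-t\mathbb A}\mathbb P\nabla\cdot F=\int S(x,y,t)F(y)\,dy-\int N(x,y,t)F_n'(y)\,dy .$$

*Proof.* By scaling, take $t=1$. The left side is bounded on $L^2$, being the adjoint of $-\nabla e^{-\mathbb A}\mathbb P$. The right side will be bounded from $L^2$ to $L^\infty$. So we may assume $F\in C_c^\infty(\Omega)$.

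Extend $F$ to $\mathbb R^n$ by $F(y^*)=I^*F(y)I^*$, where $I^*=\operatorname{diag}(1,\dots,1,-1)$. Solving the Neumann problem by reflection gives
$$\mathbb P\nabla\cdot F=\nabla\cdot F+\sum_{k,l}\nabla\partial_k\partial_lE*F_{kl}.$$
Use $\partial_n^2E=-\Delta'E-\delta_0$ to leave at most one normal derivative on $E$. This produces a normal derivative of $F$ only once, namely $-\partial_nF_{nn}$ in the last component. It cancels the corresponding term of $\nabla\cdot F$. Therefore
$$\mathbb P\nabla\cdot F=(\partial_nF_n',0)+Q_1F+Q_2F .$$
Here $Q_1F$ is a constant linear combination of first tangential derivatives of $F$. By (4),
$$\widehat{Q_2F}(\xi,r)=\int_{\mathbb R}m_\pm(\xi)\,e^{-|r-y_n||\xi|}\,\hat F(\xi,y_n)\,dy_n,$$
where $\pm$ is the sign of $r-y_n$, and $m_\pm$ are smooth away from $0$ and homogeneous of degree $2$.

Insert this decomposition in (S), and integrate by parts in the first two terms. We obtain $-\int NF_n'\,dy$, together with terms whose kernels are entries of $\nabla_yH$ or $\nabla_{y'}M$. These kernels are $O(\rho^{-n-1})$, by Gaussian decay and (9).

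In the third term the tangential symbols multiply. The product has degree $2$ for $H$ and, by (7), degree $3$ for $M$. Put $X=1+|x'-y'|+|r-y_n|$. For $y\in\mathbb R^n$, Lemma 1 bounds the resulting kernel by a constant times
$$\int_0^\infty\frac{g_1(x_n-r)}{X^{n+1}}\,dr+\int_0^\infty\!\!\int_0^{x_n}\frac{g_1(z+r)}{(X+x_n-z)^{n+2}}\,dz\,dr .$$
We have $\rho\le X(1+|x_n-r|)$ and $\rho\le(X+x_n-z)(1+z+r)$. Hence both integrals are $O(\rho^{-n-1})$. Folding $y_n<0$ back onto $\Omega$ preserves this bound, because $\rho_*\ge\rho$. $\square$

Combining Lemma 4 with (10) gives a second exact formula:
$$\mathscr R=(v+Lc)+\int_0^t\!\!\int\Big[D(x,y;t-s,t)\,u_nu'-S(x,y,t-s)\,u\otimes u\Big]\,dy\,ds. \tag{18}$$

## 5. Rough bounds on the solution

**Proposition 5.** *Assume (H) and $a\in L^n$. The following hold for $0<t<T$.*

(a) *$\|u(t)\|_2^2\le CK_0(1+t)^{-5/4}$, with $C=C_n$ if $\|a\|_n\le\varepsilon_0$.*

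(b) *Under (W), $\||x|^{1/4}u(t)\|_2^2\lesssim t^{-3/4}$.*

(c) *If $|a|\lesssim\langle x\rangle^{-\theta}$ with $\theta>n$, then $|u|\lesssim\langle x\rangle^{-n}$.*

(d) *Under (3), $|u|\lesssim(x_n+\sqrt t)^b\langle x\rangle^{-n}$ for $t\le1$.*

Let $k_t$ be the integral operator with positive kernel
$$k_t(x,y)=\sqrt t\,\rho^{-n-1}+e^{-y_n/\sqrt t}\rho^{-n}.$$
By (S), (9) and Lemma 4,
$$|v(t)|\le C_nk_t|a|,\qquad|u(t)|\le|v(t)|+C_n\int_0^t(t-s)^{-1/2}k_{t-s}|u(s)|^2\,ds. \tag{19}$$
Integrating first in $y'$ shows that $\int k_t(x,y)\,dy\le C_n$. Also $k_t\le2\rho^{-n}$. So Young's inequality gives
$$\Big\|\int|x-y|^\gamma k_t(x,y)f(y)\,dy\Big\|_q\lesssim t^{\gamma/2-\alpha}\|f\|_p,\qquad\alpha=\frac n2\Big(\frac1p-\frac1q\Big), \tag{20}$$
for $1\le p<q\le\infty$ and $0\le\gamma<2\alpha$.

Put $\kappa(s)=s^{1/4}\|u(s)\|_{2n}$. Let $w\ge0$ be a weight and $q\in\{2,\infty\}$. Hölder's inequality and (20) with $\alpha=1/4$ give
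$$(t-s)^{-1/2}\big\|k_{t-s}(w|u(s)|^2)\big\|_q\le C_n(t-s)^{-3/4}s^{-1/4}\kappa(s)\,\|wu(s)\|_q. \tag{21}$$
Accordingly, define
$$Jf(t)=C_*\int_0^t(t-s)^{-3/4}s^{-1/4}\kappa(s)f(s)\,ds .$$
Here $C_*=C_*(n)$ is $2^n$ times the product of the constants in (19) and (21). Define $\delta=\delta(n)$ by
$$C_*\delta\int_0^1(1-s)^{-3/4}s^{-7/8}\,ds=\tfrac12 .$$
Decrease $\varepsilon_0(n)$, once and for all, so that $\|a\|_n\le\varepsilon_0$ implies $\kappa\le\delta$.

For every permitted $T$, the function $\kappa$ is bounded on $(0,T)$, and $\kappa\le\delta$ there outside some interval $[t_0,t_1]\subset(0,\infty)$. This is immediate from (K), except for large data when $n=2$ and $T=\infty$. In that case, apply the small-data bound starting from a time at which $\|u\|_2$ is sufficiently small.

**Lemma 6.** *Let $0\le\beta\le5/8$. Let $f\ge0$ be measurable, with $t^{5/8}f$ bounded on bounded subsets of $(0,T)$. If $f\le At^{-\beta}+Jf$, then $f\le CAt^{-\beta}$. The constant $C$ is independent of $f$ and $A$, and $C=4$ works if $\kappa\le\delta$ throughout.*

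*Proof.* Let $\omega(t)=e^{\lambda\min(t,t_1+1)}$. We claim that, for large $\lambda$,
$$J(\omega t^{-\beta})\le\tfrac34\,\omega t^{-\beta}\qquad\text{for all }\beta\in[0,5/8].$$
Divide the left side by $\omega t^{-\beta}$. The times $s\notin[t_0,t_1]$ contribute at most $1/2$. The other times occur only for $t>t_0$, and they contribute at most
$$Ct^{5/8}\int_{t_0}^{\min(t,t_1)}(t-s)^{-3/4}e^{-\lambda\min(t-s,1)}\,ds\le C(\lambda^{-1/4}+e^{-\lambda}).$$
For the last step, split at $t-s=1$ and use $t\le(t_1+1)\max(t-s,1)$. This proves the claim. If $\kappa\le\delta$ throughout, we may take $\lambda=0$.

Iteration now gives $f\le4A\omega t^{-\beta}+J^mf$ for every $m$. The claim with $\beta=5/8$ shows that $J^mf\to0$ pointwise. Since $\omega$ is bounded, the lemma follows. $\square$

*Proof of Proposition 5.* (a) We have $\|v(t)\|_2\le C_nK_0^{1/2}t^{-5/8}$. For $t\le1$ this follows from $\|v\|_2\le\|a\|_2$. For $t\ge1$, use (20) with $p=1$ if $n\ge3$, and (16) if $n=2$. By (19) and (21), Lemma 6 applies to $f=\|u\|_2$ with $\beta=5/8$. Combine the result with $\|u\|_2\le\|a\|_2$.

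(b) Let $w=\min(|x|,R)^{1/4}$ and $f=\|wu\|_2$. Then $f$ is bounded, and $w(x)\le w(y)+|x-y|^{1/4}$. So (19)–(21) give
$$f(t)\le Ct^{-3/8}\big(\|wa\|_{p_0}+\|a\|_{2n/(n+2)}\big)+C\int_0^t(t-s)^{-5/8}\|u\|_{2n}\|u\|_2\,ds+Jf(t).$$
By (a), $\|u(s)\|_{2n}\|u(s)\|_2\lesssim s^{-3/4}$, so the integral is $O(t^{-3/8})$. Apply Lemma 6 with $\beta=3/8$, and let $R\to\infty$.

(c) By (K), $\|u(s)\|_{4n}^2\lesssim s^{-3/4}$ on bounded subsets of $(0,T)$. So (19) and (20) give $\|u(t)\|_\infty\lesssim t^{-1/2}$ there. Hence $f=\|wu\|_\infty$, with $w=\min(\langle x\rangle,R)^n$, is admissible in Lemma 6. Since $w(x)\le2^n(w(y)+|x-y|^n)$, for every $\varphi\ge0$ we have
$$w\,k_t\varphi\le2^nk_t(w\varphi)+C_n\|\varphi\|_1. \tag{22}$$
Consequently,
$$f(t)\le C\big(\|\langle x\rangle^na\|_\infty+\|a\|_1\big)+C\int_0^t(t-s)^{-1/2}\|u\|_2^2\,ds+Jf(t).$$
The integral is bounded, by (a). Apply Lemma 6 with $\beta=0$, and let $R\to\infty$.

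(d) By (22) with $R=\infty$, we have $k_t\langle\cdot\rangle^{-\vartheta}\lesssim\langle x\rangle^{-n}$ for every $\vartheta>n$. So by (c), the integral in (19) is $O(\sqrt t\,\langle x\rangle^{-n})$. This suffices, because $b\le1$ and $t\le1$.

For the linear part, the Gaussian factors in $H$ and in (9), together with $y_n\le x_n+|x-y|$, give
$$y_n^b\,(|H|+|M|)\lesssim(x_n+\sqrt t)^b\,k_t(x,y).$$
Thus $|v|\lesssim(x_n+\sqrt t)^bk_t\langle\cdot\rangle^{-\theta}\lesssim(x_n+\sqrt t)^b\langle x\rangle^{-n}$. $\square$

## 6. Proof of Theorem B

The criterion for $u(t)\in L^1$ follows from Lemma 3. Splitting the integral at $t/2$ gives the elementary bound
$$\int_0^t(t-s)^{-\alpha}(1+s)^{-5/4}\,ds\le C_\alpha t^{-\alpha}\qquad(0<\alpha<1). \tag{23}$$

**Estimate (2).** Since $\log(2+r)\lesssim r^{1/2}$ for $r\ge1$, Lemmas 2(a) and 4 give
$$\|D(\cdot,y;t-s,t)\|_1+\|S(\cdot,y,t-s)\|_1\lesssim(t-s)^{-3/4}\big(|y|^{1/2}+t^{1/4}\big).$$
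By Proposition 5(a), (b) and (23), the $L^1$ norm of the integral in (18) is at most
$$C\int_0^t(t-s)^{-3/4}\big[s^{-3/4}+t^{1/4}(1+s)^{-5/4}\big]\,ds\lesssim t^{-1/2}.$$
Theorem A bounds $v+Lc$, and (2) follows. For parts 1 and 3 it now suffices to show that $\mathscr A(t)\ne0$.

**Part 1.** Take $\epsilon\le\varepsilon_0$. If $n=2$, then (17) gives $K_0<\epsilon|\mu|\le\epsilon K_0^{1/2}$, so $\|a\|_2<\varepsilon_0$. Thus $\|a\|_n\le\varepsilon_0$ in every dimension. Proposition 5(a) and (23) give
$$\sqrt{4\pi t}\,|B(t)|\le C_nK_0 .$$
On the other hand, $\sqrt{4\pi t}\,c(t)\to\mu$ by dominated convergence. If also $\epsilon\le1/C_n$, then $|B(t)|<|c(t)|$ for all large $t$.

**Part 2.** Fix $t$, and use (14) and (18). The integrals $\int|y'||a_n|\,dy$ and $\int_0^t(t-s)^{-1/2}\|u\|_2^2\,ds$ are finite. By Lemma 2(b) and dominated convergence, both terms containing $D$ are $o(x_n^{-n})$. In a cone this is $o(|x|^{-n})$.

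For $\vartheta>n$, splitting at $|y|=|x|/2$ gives
$$\int(|x-y|+\sqrt\tau)^{-n-1}\langle y\rangle^{-\vartheta}\,dy\lesssim|x|^{-n-1}+\tau^{-1/2}|x|^{-\vartheta}.$$
Use this with $\vartheta=\theta$ for the term containing $H$. By Proposition 5(c), we may use it with $\vartheta=2n$ for the term containing $S$. Both terms are $o(|x|^{-n})$. Hence $\mathscr R=o(|x|^{-n})$ in the cone, and Lemma 3 gives the lower bound.

**Part 3.** For small $t$, Proposition 5(d) gives
$$|B(t)|\lesssim\int_0^t\!\!\int_0^\infty g_{t-s}(r)\,(r+\sqrt t)^{2b}\,dr\,ds\lesssim t^{1+b}. \tag{24}$$
The sign condition gives, again for small $t$,
$$|c_j(t)|\ge c_0\int_0^{r_0}g_t(r)\,r^{b_2}\,dr-g_t(r_0)\int|y'||a_n|\,dy\gtrsim t^{b_2/2}.$$
Since $b_2/2<1+b$, we conclude that $\mathscr A_j(t)\ne0$ for all small $t$. $\square$

**Remark (initial vanishing of $\mathscr A$).** Assume (H) and $a\in L^n$. If $|a_n|\lesssim x_n^{b_2}\langle x\rangle^{-\theta}$ with $b_2\ge0$ and $\theta>n$, then
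$$|c(t)|\lesssim\int_0^\infty g_t(r)\,r^{b_2}\,dr\lesssim t^{b_2/2}.$$
The energy bound gives $|B(t)|\lesssim t^{1/2}$. Thus $|\mathscr A(t)|\lesssim t^{\min(1/2,\,b_2/2)}$ for small $t$. Under (3), estimate (24) improves this to $t^{\min(1+b,\,b_2/2)}$. This is [11, Theorem 1.3].
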